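\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbN}{{\mathbb{N}}}
\newcommand{\bbQ}{{\mathbb{Q}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\bbT}{{\mathbb{T}}}
\newcommand{\calD}{{\mathcal D}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\calK}{{\mathcal K}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calN}{{\mathcal N}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calV}{{\mathcal V}}
\newcommand{\calW}{{\mathcal W}}
\newcommand{\calX}{{\mathcal X}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Si}{Si}
\renewcommand{\Re}{\operatorname{Re}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
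\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Halphen's theorem for exponential coefficients]{Halphen's Theorem for
Exponential Coefficients and its Application to Soliton Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Halphen's theorem for first-order systems from rational
coefficients to coefficients which are rational in $z$ and in finitely many
exponentials with arbitrary complex frequencies. If such a system has a
meromorphic fundamental matrix with Nevanlinna characteristic $O(r)$, it is
equivalent to a triangular system with constant diagonal. We give a necessary
and sufficient condition for it to be equivalent to a constant diagonal system.
The condition is void for quotients of exponential sums, but it can fail in
general. As an application we show that, among all exponential polynomials, the
tau functions of the KdV multi-solitons and their degenerations are
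characterized by the Duistermaat--Gr\"unbaum equations for their zeros. No
periodicity is assumed.
\end{abstract}

\maketitle

\section{Introduction} \label{s1}

This paper has two aims. The first is to carry Halphen's theorem over to
systems whose coefficients are quotients of exponential polynomials. The second
is to use this extension to determine all algebro-geometric KdV potentials of
that form, together with the locus of their poles. By an \emph{exponential
polynomial} we mean a finite sum $\sum_\gamma f_\gamma(z)e^{\gamma z}$ with
frequencies $\gamma\in\bbC$ and polynomials $f_\gamma$. If the $f_\gamma$ are
constants, we speak of an \emph{exponential sum}.

Our point of departure is the following result. For scalar equations it is due
to Halphen \cite{Ha85} (see Ince \cite[p.~372--375]{In56} for a proof).

\begin{theorem}[Gesztesy, Unterkofler, and Weikard {\cite[Sect.~2]{GUW00}}]
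\label{t1.1}
Let $Q$ be a rational $n\times n$ matrix, bounded at infinity. If $y'=Qy$ has a
meromorphic fundamental system, then it has a fundamental matrix
\begin{equation}
Y(z)=R(z)\exp(\diag(\lambda_1z,\dots,\lambda_nz)), \label{1.1}
\end{equation}
where $R$ is rational and $\lambda_1,\dots,\lambda_n$ are the eigenvalues of
$Q(\infty)$.
\end{theorem}

There is a companion result for a single exponential.

\begin{theorem}[Weikard \cite{We00a}] \label{t1.2}
Let $Q$ be meromorphic, $\omega$-periodic, and bounded at the ends of the period
strip. If $y'=Qy$ has a meromorphic fundamental system, then it has a
fundamental matrix $P(e^{2\pi iz/\omega})\exp(Jz)$ with $P$ rational and $J$
constant.
\end{theorem}

The first theorem depends on the finiteness of the set of poles and the second
on the existence of a period. Neither is available once $Q$ contains two
incommensurate exponentials, or $z$ together with an exponential, as the general
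multi-soliton potential and its degenerations do. We know of no earlier theorem
of Halphen's type for such coefficients.

Let $\calF=\bbC(z,e^{a_1z},\dots,e^{a_Mz})$ with arbitrary $a_j\in\bbC$, and let
$Q\in\calF^{n\times n}$. A fundamental matrix of the form \eqref{1.1} with
$R\in\GL_n(\calF)$ is meromorphic, and its entries have Nevanlinna
characteristic $O(r)$. Our principal result, Theorem~\ref{t2.6}, assumes nothing
but these two necessary conditions. It asserts the following.
\begin{enumerate}
\item A transformation over $\calF$ always takes $y'=Qy$ into a triangular
system with constant diagonal.
\item The form \eqref{1.1} with $R\in\GL_n(\calF)$ is attained if and only if a
local condition holds at the finitely many points $c$ for which $z-c$ divides
the denominator of $Q$. In particular, it is always attained if the entries of
$Q$ are quotients of exponential sums.
\end{enumerate}
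The local condition can fail (Example~\ref{e2.9}), so the obvious common
generalization of Theorems~\ref{t1.1} and~\ref{t1.2} is false. In
Theorem~\ref{t2.7} we derive the growth condition from the boundedness of $Q$ in
two situations. It follows that both theorems above are special cases of ours,
and that Theorem~\ref{t1.2} extends, with no further growth assumption, to
quotients of exponential sums with any number of real frequencies.

\begin{remark} \label{r1.3}
Theorem~\ref{t1.1} is used in our proof and is not proved again. Entire
solutions of finite order of equations with exponential coefficients have been
studied since Frei and Wittich \cite{Wi67}; see the survey \cite{HITW23}, and
Li, Wang, and Wen \cite{LWW24} for rational frequencies. Here the solutions have
infinitely many poles, whose orders are not known in advance to be bounded. To
deal with them we use the known fact that coprime exponential polynomials have
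few common zeros (cf.\ Levin and Wang \cite{LW20}, and Yao \cite{Ya26} for a
much stronger bound). We also use the action of the differential Galois group of
$\calF$ over $\bbC(z)$, which Li \cite{Li26} has recently applied to exponential
polynomial solutions of second-order equations.
\end{remark}

Section~\ref{s3} concerns the KdV hierarchy. We show in Theorem~\ref{t3.4} that
a quotient $q$ of exponential polynomials is an algebro-geometric KdV potential
if and only if
\begin{equation}
q(z)=q_\infty+2(\ln\tau(z))''
=q_\infty-\sum_\ell s_\ell(s_\ell+1)(z-\zeta_\ell)^{-2}, \label{1.2}
\end{equation}
where $\tau$ is an exponential polynomial whose distinct zeros $\zeta_\ell$ have
multiplicities $s_\ell(s_\ell+1)/2$, $s_\ell\in\bbN$, and satisfy
\begin{equation}
\sum_{\ell'\neq\ell}
\frac{s_{\ell'}(s_{\ell'}+1)}{(\zeta_\ell-\zeta_{\ell'})^{2j+1}}=0
\quad\text{for all $\ell$ and $1\leq j\leq s_\ell$.} \label{1.3}
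\end{equation}
For polynomial $\tau$ these are the equations of Duistermaat and Gr\"unbaum
\cite{DG86}, rederived in \cite{GUW00}, which extend the locus of Airault,
McKean, and Moser \cite{AMM77}. The simply periodic and elliptic cases are
treated in \cite{GUW06}; see also \cite{CFV99} and \cite{We99} for the former.
In all those cases the poles are finite in number modulo periods. In ours,
\eqref{1.3} is in general an infinite system without translational symmetry.

\section{Halphen's theorem for exponential coefficients} \label{s2}

We begin with notation and some elementary facts. We write $\partial=d/dz$, and
$\ord_\zeta y$ for the order of $y$ at $\zeta$ (negative at a pole). The symbols
$T(r,y)$, $m(r,y)$, $N(r,y)$ have their usual meaning in Nevanlinna theory
\cite{La93}. Fix $M\geq0$ and $a_1,\dots,a_M\in\bbC$, without loss of generality
linearly independent over $\bbQ$, and put
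\[
\Gamma=\bbZ a_1+\dots+\bbZ a_M,\qquad
\calE_0=\bbC[e^{\pm a_1z},\dots,e^{\pm a_Mz}],\qquad \calE=\calE_0[z].
\]
The fields of fractions of $\calE_0$ and $\calE$ are denoted by $\calF_0$ and
$\calF$.

\emph{Zeros.} A discrete subset of $\bbC$ is called \emph{thin} if it has $o(r)$
points in $|z|\leq r$. A nonzero $f\in\calE$ has $O(r)$ zeros in $|z|\leq r$, and
their multiplicities are bounded. If $f$ has at least two frequencies, its zero
set is not thin. These facts go back to P\'olya (see \cite{HITW23}).

\emph{Primes.} Since $z,e^{a_1z},\dots,e^{a_Mz}$ are algebraically independent,
$\calE$ is a unique factorization domain with units $ce^{\gamma z}$, $c\neq0$,
$\gamma\in\Gamma$. Up to a unit, a prime $p$ either equals some $z-c$ or has at
least two frequencies. In the latter case we call it \emph{transcendental}. The
prime factors of an element of $\calE_0$ lie in $\calE_0$. No prime $p$ divides
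$p'$, because $p$ has a zero and so $p'/p$ is not entire. Hence the $p$-adic
valuation $v_p$ on $\calF$ satisfies
\begin{equation}
v_p(u')=v_p(u)-1\quad\text{whenever } v_p(u)<0. \label{2.1}
\end{equation}

\emph{Twists.} Let $\bbT\cong(\bbC\setminus\{0\})^M$ be the group of
homomorphisms $t\colon\Gamma\to\bbC\setminus\{0\}$. For
$f=\sum_\gamma f_\gamma e^{\gamma z}\in\calE$ put
$f_t=\sum_\gamma t(\gamma)f_\gamma e^{\gamma z}$. This defines an action of
$\bbT$ on $\calF$ by automorphisms which commute with $\partial$. Its fixed field
is $\bbC(z)$.

\emph{Rays.} A direction $\theta$ is \emph{regular} if
$\Re(\gamma e^{i\theta})\neq0$ for all $\gamma\in\Gamma\setminus\{0\}$. Only
countably many directions are not regular. As $z\to\infty$ on a regular ray,
every nonzero $u\in\calF$ satisfies
\begin{equation}
u(z)=cz^je^{\gamma z}(1+o(1)),\qquad u'(z)/u(z)\to\gamma, \label{2.2}
\end{equation}
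for some $c\neq0$, $j\in\bbZ$, $\gamma\in\Gamma$. Thus the $u\in\calF$ which stay
bounded form a valuation ring $\calO_\theta$. Each $u\in\calO_\theta$ has a limit
$u^\theta$ along the ray, and $u'$ tends to zero.

\begin{definition} \label{d2.1}
Let $Q,B\in\calF^{n\times n}$.

(i) A meromorphic function $y$ on $\bbC$ is \emph{of finite type} if
$T(r,y)=O(r)$. A matrix is of finite type if its entries are.

(ii) $Q$ is \emph{bounded at infinity} if it is bounded for large $|z|$ on all but
finitely many rays from the origin.

(iii) A point $c\in\bbC$ is a \emph{fixed singularity} of $Q$ if $z-c$ divides
the least common denominator in $\calE$ of the entries of $Q$.

(iv) As in \cite{GUW00}, $B$ is \emph{of the same kind} as $Q$ if
$B=H^{-1}(QH-H')$ for some $H\in\GL_n(\calF)$.
\end{definition}

The functions of finite type form a differential field containing $\calF$. The
leading term in \eqref{2.2} is locally constant outside finitely many
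directions, so $Q$ is bounded at infinity if and only if
$Q\in\calO_\theta^{n\times n}$ for all regular $\theta$.

The first lemma is known (see Remark~\ref{r1.3}). We include a short proof, based
on the dimension count of Corvaja and Zannier \cite{CZ05} that also underlies
\cite{LW20}.

\begin{lemma} \label{l2.2}
Let $p$ be a transcendental prime which does not divide $g\in\calE$. Then the
common zeros of $p$ and $g$ form a thin set.
\end{lemma}

\begin{proof}
After multiplication by units, $p$ and $g$ are coprime polynomials in the
$d=M+1\geq2$ variables $z,e^{a_1z},\dots,e^{a_Mz}$. Let $\alpha,\beta$ be their
degrees, let $A_k$ be the space of polynomials of degree at most $k$, and let
$D_k=\dim A_k=\binom{k+d}{d}$. For large $k$ consider
$V=pA_{k-\alpha}+gA_{k-\beta}$. The two summands intersect in
$pgA_{k-\alpha-\beta}$, so the codimension of $V$ in $A_k$ is
\[
\kappa=D_k-D_{k-\alpha}-D_{k-\beta}+D_{k-\alpha-\beta}=O(k^{d-2}).
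\]
Put $\mu=\dim V=D_k-\kappa$, and let $W\not\equiv0$ be the Wronskian of a basis of
$V$. At a common zero of $p$ and $g$ all elements of $V$ vanish. So $V$ has a
basis with orders $1\leq o_1<\dots<o_\mu$ there, and $W$ vanishes to order
$\sum_i(o_i-i+1)\geq\mu$.

By multilinearity, $W$ is a linear combination of Wronskians of $\mu$ distinct
monomials $z^je^{\gamma z}\in A_k$. Each of these is a polynomial times
$e^{(\sigma-\sigma')z}$, where $\sigma$ is the sum of the frequencies of all
$D_k$ monomials and $\sigma'$ is the sum for the $\kappa$ omitted ones. With
$a=\max_j|a_j|$ we have $|\sigma'|\leq a\kappa k$. Jensen's formula for
$e^{-\sigma z}W$ gives $N(r,1/W)\leq a\kappa kr+O(\ln r)$. Hence the integrated
counting function $N_0(r)$ of the common zeros satisfies
$\limsup_{r\to\infty}N_0(r)/r\leq a\kappa k/\mu=O(1/k)$. Now let $k\to\infty$.
\end{proof}

Write a nonzero $u\in\calF$ as $p^{v_p(u)}g_1/g_2$ with $p\nmid g_1g_2$.
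Lemma~\ref{l2.2}, applied to $p'g_1g_2$, shows that
\begin{equation}
\ord_\zeta u=v_p(u)\quad\text{for all zeros $\zeta$ of $p$ outside a thin set.}
\label{2.3}
\end{equation}

\begin{lemma} \label{l2.3}
Let $L=\sum_{j=0}^nu_j\partial^j\in\calE[\partial]$ be nonzero and let $p$ be a
transcendental prime. Then there is a polynomial
$I(\sigma,z)=\sum_{i=0}^\nu b_i(z)\sigma^i$, with $b_i\in\calE$ and
$p\nmid b_\nu$, such that
\[
I(\ord_\zeta y,\zeta)=0
\]
for every simple zero $\zeta$ of $p$ and every nonzero solution $y$ of $Ly=0$
which is meromorphic near $\zeta$. If $p$ and the $u_j$ lie in $\calE_0$, so do
the $b_i$.
\end{lemma}

\begin{proof}
Let $w=\min_j(v_p(u_j)-j)$, let $J$ be the set of $j$ for which the minimum is
attained, and write $u_j=p^{w+j}\tilde u_j$ with $\tilde u_j\in\calE$. Then
$p\mid\tilde u_j$ exactly for $j\notin J$. If $\sigma=\ord_\zeta y$, then
$p^jy^{(j)}/y\to p'(\zeta)^j\sigma(\sigma-1)\cdots(\sigma-j+1)$ as $z\to\zeta$.
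Dividing $Ly=0$ by $p^wy$, we see that
\[
I(\sigma,z)=\sum_{j\in J}\tilde u_j(z)p'(z)^j\,\sigma(\sigma-1)\cdots(\sigma-j+1)
\]
has the required properties.
\end{proof}

We can now describe individual solutions. A function is called \emph{holonomic}
if it is annihilated by a nonzero element of $\bbC[z][\partial]$. Exponential
polynomials are holonomic, and so are products of holonomic functions.

\begin{theorem} \label{t2.4}
Let $y$ be a meromorphic function of finite type with $Ly=0$ for some nonzero
$L\in\calE[\partial]$. Then $\tau y$ is entire and holonomic for some nonzero
$\tau\in\calE$. If $L\in\calE_0[\partial]$, then $\tau y$ is an exponential
polynomial for some nonzero $\tau\in\calE_0$.
\end{theorem}

\begin{proof}
We may assume $y\not\equiv0$. We first remove all but a thin set of poles. The
poles of $y$ are zeros of the leading coefficient of $L$. Let $p$ be a
transcendental prime factor of that coefficient and let $I$ be as in
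Lemma~\ref{l2.3}. Since $\calE/p\calE$ is an integral domain of characteristic
zero, at most $\nu$ integers $\sigma$ satisfy $p\mid I(\sigma,\cdot)$. Let
$C_p\in\bbN$ bound their absolute values. For every other integer $\sigma$, the
zeros $\zeta$ of $p$ with $\ord_\zeta y=\sigma$ form a thin set, by
Lemmas~\ref{l2.2} and~\ref{l2.3}. Thus, for any $K>C_p$, the zeros of $p$ at which
$y$ has a pole of order in $(C_p,K]$ form a thin set. The poles of order greater
than $K$ have integrated counting function at most $N(r,y)/K$. Since $N(r,y)=O(r)$
and $K$ is arbitrary, the zeros of $p$ at which $y$ has a pole of order greater
than $C_p$ form a thin set. Put $\tau=\prod_pp^{C_p}$. Then $F=\tau y$ is of
finite type and its set of poles is thin.

Let $\calD=\bbC[z][\partial]$, or $\calD=\bbC[\partial]$ if
$L\in\calE_0[\partial]$, in which case $\tau\in\calE_0$. We claim that a nonzero
element of $\calD$ annihilates $F$. Clear the denominators in $L\circ\tau^{-1}$
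and divide by the exponential which dominates in some regular direction. This
gives
\begin{equation}
L_0F=\sum_{\gamma\in S}e^{\gamma z}L_\gamma F,\qquad
L_0,L_\gamma\in\calD,\quad L_0\neq0, \label{2.4}
\end{equation}
where $S\subset\Gamma$ is finite and $\Re(\gamma e^{i\varphi})\leq-\delta<0$ for
all $\gamma\in S$ and all $\varphi$ in some interval $J$ of length $|J|>0$. Let
$S_k$ be the set of sums of at least $k$ elements of $S$, with repetitions allowed
and $0\in S_0$. Since $e^{\gamma z}\calD e^{-\gamma z}=\calD$, the space
\[
\calM_k=\sum_{\gamma\in S_k}e^{\gamma z}\calD F
\]
is a left $\calD$-module, generated by the functions $e^{\gamma z}F$,
$\gamma\in S_k$. By \eqref{2.4}, the nonzero operator
$e^{\gamma z}L_0e^{-\gamma z}\in\calD$ maps $e^{\gamma z}F$ into $\calM_{k+1}$.
Now $\calD$ is a Noetherian domain, hence an Ore domain, so the torsion elements
of any $\calD$-module form a submodule. Therefore $\calM_k/\calM_{k+1}$ is a
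torsion module. By induction, for each $k$ there is a nonzero $P_k\in\calD$ with
$G=P_kF\in\calM_k$.

Fix $k$ and suppose $G\not\equiv0$. For $z=re^{i\varphi}$, $\varphi\in J$, we have
$|G/F|\leq e^{-k\delta r}\Phi$, where $\Phi$ is a finite sum of terms $|PF/F|$ with
$P\in\calD$. By the lemma on the logarithmic derivative, the mean of $\ln^+\Phi$
over $|z|=r$ is $O(\ln r)$. Consequently,
\begin{equation}
m(r,F/G)\geq\frac{|J|}{2\pi}\,k\delta r-O(\ln r). \label{2.5}
\end{equation}
On the other hand, the poles of $G/F=P_kF/F$ lie at the zeros and poles of $F$.
At a zero of $F$ the order of the pole is at most the multiplicity of the zero.
At a pole of $F$ it is at most the order of $P_k$, and these points form a thin
set. Since also $m(r,G/F)=O(\ln r)$, the first main theorem yields
\begin{equation}
m(r,F/G)\leq T(r,G/F)+O(1)\leq N(r,1/F)+o(r)\leq Cr+o(r), \label{2.6}
\end{equation}
with $C$ independent of $k$. For large $k$, \eqref{2.5} and \eqref{2.6} are
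incompatible. So $P_kF=0$ for such $k$, as claimed.

If $\calD=\bbC[\partial]$, then $F$ is an exponential polynomial. Otherwise $F$ is
holonomic and has finitely many poles, which we remove by multiplying $\tau$ by a
polynomial.
\end{proof}

We also need the following classical variant of Theorem~\ref{t1.1}.

\begin{lemma} \label{l2.5}
If $A$ is a rational matrix and $w'=Aw$ has a meromorphic fundamental matrix of
finite type, then it has one of the form \eqref{1.1} with $R$ rational.
\end{lemma}

\begin{proof}
By the cyclic vector lemma \cite[Sect.~2.1]{PS03} we may assume that $A$ is the
companion matrix of a monic $L\in\bbC(z)[\partial]$ of order $d$. Let
$y_1,\dots,y_d$ be a basis of solutions of $Ly=0$, let $W_j$ be the Wronskian of
$y_1,\dots,y_j$, $W_0=1$, and put $h_j=W_j/W_{j-1}$. Then
$L=(\partial-h_d'/h_d)\cdots(\partial-h_1'/h_1)$, so the coefficients of $L$ are
polynomials in the quotients $h_j^{(i)}/h_j$. The $h_j$ are meromorphic of order
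at most one. By Gundersen's estimate \cite{Gu88}, these quotients are
$O(|z|^\varepsilon)$ on almost every ray, for each $\varepsilon>0$. Being
rational, the coefficients of $L$ are therefore bounded at infinity, and
Theorem~\ref{t1.1} applies.
\end{proof}

\begin{theorem} \label{t2.6}
Let $Q\in\calF^{n\times n}$ and suppose that $y'=Qy$ has a meromorphic fundamental
matrix of finite type.

{\rm(i)} $Q$ is of the same kind as an upper triangular matrix whose diagonal
entries $\lambda_1,\dots,\lambda_n$ are constant. If
$Q\in\calO_\theta^{n\times n}$ for a regular $\theta$, one can take for
$\lambda_1,\dots,\lambda_n$ the eigenvalues of the limit $Q^\theta$.

{\rm(ii)} With the $\lambda_j$ from {\rm(i)}, the system has a fundamental matrix
\begin{equation}
R(z)\exp(\diag(\lambda_1z,\dots,\lambda_nz)),\qquad R\in\GL_n(\calF), \label{2.7}
\end{equation}
if and only if the following holds: for every fixed singularity $c$ of $Q$ and
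every $t\in\bbT$, the system $y'=Q_ty$ has a meromorphic fundamental system near
$c$. In particular, \eqref{2.7} holds if $Q$ has no fixed singularities, for
instance if $Q\in\calF_0^{n\times n}$, and also if $M=0$.
\end{theorem}

\begin{proof}
We use the language of differential modules \cite[Ch.~2]{PS03}. A module over
$\calF$ or $\bbC(z)$ is a finite-dimensional vector space with an additive map
$\nabla$ obeying Leibniz's rule. If $e$ is the column formed by a basis and
$\nabla e=Be$, the associated system is $y'=By$. A change of basis replaces $B$ by
a matrix of the same kind.

Call a module over $\calF$ \emph{admissible} if its system has a meromorphic
fundamental matrix of finite type. Direct sums of admissible modules are
admissible. So are submodules and quotients. Indeed, if
\[
B=\begin{pmatrix}B_1&B_2\\0&B_4\end{pmatrix},
\]
then each solution $w$ of $w'=B_1w$ gives the solution $(w,0)$ of $y'=By$, and each
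solution of $v'=B_4v$ is the lower part of a solution of $y'=By$.

Let $Y$ be the given fundamental matrix, and let $\calN$ be the $\calF$-span of its
rows, with $\nabla=\partial$. This is an admissible module with system $y'=Qy$.

\emph{Step 1: A module over $\bbC(z)$.} Since $\dim\calN=n$, each entry of $Y$
satisfies a scalar equation over $\calF$. By Theorem~\ref{t2.4} there is a nonzero
$\tau\in\calE$ such that all entries of $\tau Y$ are holonomic. Hence the rows of
$\tau Y$ and all their derivatives span a finite-dimensional space $\calW$ over
$\bbC(z)$. It is a module over $\bbC(z)$, it lies in $\calN$, and it spans $\calN$
over $\calF$.

\emph{Step 2: A submodule of dimension one.} Let $\calV$ be a simple submodule of
$\calW$ and put $\calM=\calF\otimes_{\bbC(z)}\calV$. We show that $\calM$ is
admissible, by an argument modeled on Clifford's theorem. The natural map
$\calM\to\calN$ is nonzero, so $\calM$ has a simple admissible quotient $\calX$.

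Call two maximal submodules of $\calM$ equivalent if the corresponding quotients
are isomorphic. By the Jordan--H\"older theorem there are finitely many classes.
The group $\bbT$ acts on $\calM$ by $u\otimes v\mapsto u_t\otimes v$. This action
commutes with $\nabla$ and permutes the classes. A divisible group acts trivially
on a finite set, so each class is preserved. Therefore the intersection $\calM_0$
of all maximal submodules with quotient isomorphic to $\calX$ is invariant under
$\bbT$. The reduced row echelon basis of $\calM_0$ with respect to a basis of
$\calV$ is unique, hence fixed by $\bbT$, hence has entries in $\bbC(z)$. Thus
$\calM_0=\calF\otimes\calV_0$, where $\calV_0=\calM_0\cap\calV$ is a proper
submodule of $\calV$. So $\calM_0=0$, and $\calM$ embeds in a direct sum of copies
of $\calX$. This proves that $\calM$ is admissible.

The modules $\calM$ and $\calV$ have the same system, and its matrix is rational.
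By Lemma~\ref{l2.5}, $\calV$ contains a nonzero $v$ with $v'=\lambda v$,
$\lambda\in\bbC$. Writing $v=uY$, we obtain a nonzero row $u$ over $\calF$ with
\begin{equation}
u'+uQ=\lambda u. \label{2.8}
\end{equation}

\emph{Step 3: Proof of {\rm(i)}.} Choose $H\in\GL_n(\calF)$ such that $u$ is the last
row of $H^{-1}$. By \eqref{2.8}, the last row of $B=H^{-1}(QH-H')$ is
$(0,\dots,0,\lambda)$. The upper left block $B_1$ of size $n-1$ belongs to an
admissible module, and the first assertion follows by induction on $n$.

Now let $Q\in\calO_\theta^{n\times n}$. Choose $i$ such that all entries of $u/u_i$
lie in $\calO_\theta$, and take for the rows of $H^{-1}$ the unit vectors other than
the $i$th, followed by $u/u_i$. Then $H\in\GL_n(\calO_\theta)$ and $H'\to0$ along
the ray. So $B\in\calO_\theta^{n\times n}$, and $B^\theta$ is similar to $Q^\theta$.
The last row of $B$ is now $(0,\dots,0,\lambda-u_i'/u_i)$, and
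$u_i'/u_i\to\gamma\in\Gamma$ by \eqref{2.2}. Hence $\lambda-\gamma$ is an eigenvalue
of $Q^\theta$, and $B_1^\theta$ has the remaining eigenvalues. Multiplying the last
row of $H^{-1}$ by $u_ie^{-\gamma z}$ leaves $B_1$ unchanged and turns the last
diagonal entry into $\lambda-\gamma$. Induction completes the proof of (i).

\emph{Step 4: The system of $\calW$.} By (i), $\calN$ has a filtration with quotients
$\calF e_j$, $\nabla e_j=\lambda_je_j$. The induced filtration of $\calW$ has as its
quotients finite-dimensional $\nabla$-invariant $\bbC(z)$-subspaces of the
$\calF e_j$. Let $he_j$ belong to such a subspace and let $p$ be a transcendental
prime. If $v_p(h)<0$, then by \eqref{2.1} the coefficient of $\nabla^k(he_j)$ has
valuation $v_p(h)-k$. This is impossible, because $v_p$ is bounded below on a
finite-dimensional $\bbC(z)$-subspace of $\calF$. So the subspace lies in
$\bigoplus_{\gamma\in\Gamma}\bbC(z)e^{\gamma z}e_j$.

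It follows that each composition factor of $\calW$ is spanned by one element $e$
with $\nabla e\in\bbC e$. Thus $\calW$ has a basis $w_1,\dots,w_d$ whose matrix is
rational and upper triangular with constant diagonal. Replacing $w_i$ by
$z^{iK}w_i$ with $K$ large, we obtain a basis whose matrix $A$ is rational and
bounded at infinity. Write this basis as the rows of $UY$, with
$U\in\calF^{d\times n}$. The rows of $U$ are linearly independent over $\bbC(z)$.
From $U'+UQ=AU$ and $A_t=A$ we get
\begin{equation}
U_t'+U_tQ_t=AU_t,\qquad t\in\bbT. \label{2.9}
\end{equation}

\emph{Step 5: Proof of {\rm(ii)}.} If \eqref{2.7} is a fundamental matrix, then
replacing $R$ by $R_t$ gives one for $Q_t$. So the condition is necessary.

Conversely, assume the condition and fix $c\in\bbC$. Let $\bbT_c$ be the set of $t$
for which $y'=Q_ty$ has a meromorphic fundamental matrix $Y^{(t)}$ near $c$. This set
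is Zariski dense in $\bbT$. At a fixed singularity this is our assumption. At any
other point, the denominator $f$ of $Q$ gives a nonzero Laurent polynomial
$t\mapsto f_t(c)$, and $Q_t$ is holomorphic at $c$ when $f_t(c)\neq0$.

Suppose that $w'=Aw$ had fewer than $d$ independent solutions meromorphic near $c$.
Then a nonzero row $\rho$ of meromorphic germs at $c$ would annihilate all of them.
By \eqref{2.9}, the columns of $U_tY^{(t)}$ are such solutions, so $\rho U_t=0$ for
$t\in\bbT_c$. Write $U=g^{-1}\sum_\gamma e^{\gamma z}U_\gamma$ with $g\in\calE$ and
polynomial matrices $U_\gamma$. Then
$\sum_\gamma t(\gamma)e^{\gamma z}\rho U_\gamma=0$ on $\bbT_c$, and density gives
$\rho U_\gamma=0$ for all $\gamma$. But the block row formed by the $U_\gamma$ has
rank $d$, since the rows of $U$ are independent over $\bbC(z)$. Hence $\rho=0$, a
contradiction.

So $w'=Aw$ has a meromorphic fundamental system near every point, and therefore on
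$\bbC$. By Theorem~\ref{t1.1}, $\calW$ has a basis of elements satisfying
$w_i'=\mu_iw_i$ with $\mu_i\in\bbC$. Some $n$ of them form a basis of $\calN$, which
gives \eqref{2.7} with exponents $\mu_1,\dots,\mu_n$. By \eqref{2.2}, the
one-dimensional modules with constants $\lambda$ and $\mu$ are isomorphic only if
$\lambda-\mu\in\Gamma$. The Jordan--H\"older theorem then shows that
$\mu_j-\lambda_j\in\Gamma$ after reordering, and the factors
$e^{(\mu_j-\lambda_j)z}$ can be absorbed into $R$.
\end{proof}

Next we obtain the growth hypothesis from conditions on $Q$.

\begin{theorem} \label{t2.7}
Let $Q\in\calF^{n\times n}$ be bounded at infinity and let $Y$ be a meromorphic
fundamental matrix of $y'=Qy$. Then $Y$ is of finite type in each of the following
cases.

{\rm(i)} The orders of the poles of $Y$ are bounded.

{\rm(ii)} $Q\in\calF_0^{n\times n}$ and $a_1,\dots,a_M$ are real.
\end{theorem}

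\begin{proof}
Let $f$ be the denominator of $Q$.

(i) Choose $C$ such that $f^CY$ is entire. Let $h(\theta)$ be the maximum of
$\Re(\gamma e^{i\theta})$ over the frequencies of $f$. The frequencies of the entries
of $fQ$ satisfy $\Re(\gamma e^{i\theta})\leq h(\theta)$ for regular $\theta$, and by
continuity for all $\theta$. So $\|fQ\|=O(r^Ke^{rh(\theta)})$ at $z=re^{i\theta}$, for
some $K\geq0$.

The translates $f(z+\cdot)$ lie in a fixed finite-dimensional space. Inspecting the
leading coefficient of each exponential, we see that their norms in this space are at
least a constant times $e^{rh(\theta)}$. By Hurwitz's theorem and the compactness of
the unit sphere, $|f(z)|\geq c_\varepsilon\|f(z+\cdot)\|$ if $f$ has no zero within
distance $\varepsilon$ of $z$. Hence $Q=O(r^K)$ at such points.

Since $f$ has $O(r)$ zeros, for small $\varepsilon$ and all large $j$ there is a circle
$|z|=r_j\in[2^j,2^{j+1}]$ consisting of such points. Gronwall's inequality, applied
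along a regular ray and then along this circle, gives $\ln^+\|Y\|=O(r_j^{K+1})$ on the
circle. Thus $f^CY$ is of finite order. On every regular ray, Gronwall's inequality
gives $\ln^+\|f^CY\|=O(r)$. The Phragm\'en--Lindel\"of principle, applied in finitely
many narrow sectors, shows that $f^CY$ is of exponential type.

(ii) Each entry of $Y$ or $Y^{-1}$ satisfies a scalar equation over $\calE_0$. Let
$p\in\calE_0$ be a prime factor of $f$, and let $I_1,I_2,\dots$ be the finitely many
polynomials which Lemma~\ref{l2.3} attaches to these equations. Let $g\in\calE_0$ be the
product of $p'$ and their leading coefficients. By Lemma~\ref{l2.2}, $p$ has a zero
$\zeta_0$ with $g(\zeta_0)\neq0$. Choose a closed disk $\Delta$ about $\zeta_0$ such that
$g$ has no zero in $\Delta$ and $p$ has none on its boundary.

For each $\eta>0$, the real $\omega$ with $|e^{ia_j\omega}-1|<\eta$ for all $j$ form a
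relatively dense set. For small $\eta$ and all such $\omega$, Rouch\'e's theorem gives a
zero of $p$ in $\Delta+i\omega$, and $|g|$ has a positive lower bound there which does not
depend on $\omega$. Elements of $\calE_0$ are bounded on vertical strips. So these zeros
are simple, and the roots of the $I_i$ at them are uniformly bounded. We conclude that
there is a constant $C\in\bbN$ and, for each prime $p\mid f$, a set $Z_p$ of zeros of $p$
which is not thin and on which $Y$ and $Y^{-1}$ have poles of order at most $C$.

Consider $P_k=(f^CY)^{(k)}Y^{-1}$, whose entries lie in $\calE_0[1/f]$. At the points of
$Z_p$ the matrix $f^CY$ is holomorphic, so $P_k$ has poles of order at most $C$ there. By
\eqref{2.3}, $f^CP_k$ has entries in $\calE_0$. Hence, at any given point, the order of the
pole of $(f^CY)^{(k)}=P_kY$ is bounded independently of $k$. This forces $f^CY$ to be
entire. The zeros of $f$ have bounded multiplicities, so (i) applies.
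\end{proof}

\begin{remark} \label{r2.8}
(i) For $M=0$ there are finitely many poles, and Theorems~\ref{t2.6} and~\ref{t2.7}\,(i)
reduce to Theorem~\ref{t1.1}.

(ii) Let the entries of $Q$ be rational in $e^{a_1z},\dots,e^{a_Mz}$ with real $a_j$, and
let $Q$ be bounded as $\Re z\to\pm\infty$. By Theorems~\ref{t2.6} and~\ref{t2.7}\,(ii),
meromorphy of the solutions alone implies \eqref{2.7}. For $M=1$ this amounts to
Theorem~\ref{t1.2}, after a rotation of $z$. We do not know whether boundedness at infinity
and meromorphy imply finite type for general complex $a_j$.

(iii) Step~4 above does not use the condition in Theorem~\ref{t2.6}\,(ii). So even when
\eqref{2.7} fails, the entries of $\tau Y$ solve a triangular rational system, and they
are built from iterated integrals of rational functions times exponentials.
\end{remark}

Two examples show that neither the local condition nor the growth condition can be omitted.

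\begin{example} \label{e2.9}
Let $\Si(z)=\int_0^z\xi^{-1}\sin\xi\,d\xi$. The system with
\[
Q(z)=\begin{pmatrix}\tan z&z^{-1}\tan z\\0&0\end{pmatrix}
\quad\text{has the fundamental matrix}\quad
Y(z)=\begin{pmatrix}\sec z&\Si(z)\sec z\\0&1\end{pmatrix}.
\]
Here $Q$ is bounded at infinity, $Y$ is meromorphic of finite type, and $0$ is a fixed
singularity. A twist replaces $\tan z$ by $\tan(z+\varphi)$. The solutions then involve
$\int z^{-1}\sin(z+\varphi)\,dz$, which has a logarithmic branch point unless
$\sin\varphi=0$. So there is no fundamental matrix of the form \eqref{2.7}.
\end{example}

\begin{example} \label{e2.10}
The equation $y'=e^zy$ has no fixed singularities, and its solution $\exp(e^z)$ is entire.
This solution is not of finite type, and both conclusions of Theorem~\ref{t2.6} fail.
\end{example}

Finally we record the converse. If $R\in\GL_n(\calF)$, then \eqref{2.7} is a meromorphic
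matrix $Y$ of finite type, and $Y'Y^{-1}\in\calF^{n\times n}$. Thus a system over $\calF$
without fixed singularities has a fundamental matrix \eqref{2.7} if and only if all its
solutions are meromorphic of finite type.

\section{Applications to soliton potentials} \label{s3}

We now apply Section~\ref{s2} to equations with a spectral parameter. The facts about the
KdV hierarchy which we need are collected in the appendix. We first quote two known results.

\begin{theorem} \label{t3.1}
Let $q$ be meromorphic on $\bbC$.

{\rm(i) (Segal and Wilson \cite{SW85}, Weikard \cite{We99})} If $q$ is an algebro-geometric
KdV potential, then
\begin{equation}
\psi''+q\psi=E\psi \label{3.1}
\end{equation}
has a meromorphic fundamental system for every $E\in\bbC$.

{\rm(ii) (Duistermaat and Gr\"unbaum \cite{DG86}; see also \cite[Sect.~3]{GUW00} and the
proof of \cite[Theorem~2.11]{GUW06})} Let $\zeta$ be a pole of $q$. Then \eqref{3.1} has a
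meromorphic fundamental system near $\zeta$ for infinitely many $E$ if and only if it has
one for all $E$. This happens if and only if, for some $s=s(\zeta)\in\bbN$,
\begin{equation}
q(z)=-\frac{s(s+1)}{(z-\zeta)^2}+\sum_{j\geq0}c_j(z-\zeta)^j,\qquad
c_1=c_3=\dots=c_{2s-1}=0. \label{3.2}
\end{equation}
The solutions then have poles of order at most $s$ at $\zeta$.
\end{theorem}

The first step works for operators of any order. It extends Weikard's theorem \cite{We00b}
on rational and simply periodic Gelfand--Dickey operators. The idea of producing a solution
which depends polynomially on the exponent is taken from \cite{We99}, \cite{We00b}.

\begin{theorem} \label{t3.2}
Let $L=\partial^n+u_2\partial^{n-2}+\dots+u_n$, $n\geq2$, where the $u_j\in\calF$ are bounded
at infinity. Suppose that for uncountably many $E$ the equation $Ly=Ey$ has a meromorphic
fundamental system whose poles have bounded order. Then there are an operator
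$L_0=\partial^n+c_2\partial^{n-2}+\dots+c_n$ with constant coefficients and a
finite-dimensional $L_0$-invariant space $\calK$ of exponential polynomials such that the
monic operator $W$ with kernel $\calK$ satisfies
\begin{equation}
LW=WL_0. \label{3.3}
\end{equation}
If $\tau$ is the Wronskian of a basis of $\calK$, then $u_2=c_2+n(\ln\tau)''$. Moreover, $L$
commutes with a monic operator of order $n\dim\calK+1$.
\end{theorem}

\begin{proof}
Fix a regular $\theta$, put $c_j=u_j^\theta$, and write $L_0=\chi(\partial)$ with a polynomial
$\chi$. For each of the given $E$, Theorems~\ref{t2.7}\,(i) and~\ref{t2.6}\,(i) apply to the
companion matrix of $L-E$. The eigenvalues of its limit are the roots of $\chi(k)=E$. A
triangular system with first diagonal entry $k$ has the solution $(e^{kz},0,\dots,0)$. Hence,
for uncountably many $k\in\bbC$, there is a nonzero $r_k\in\calF$ with
\begin{equation}
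e^{-kz}(L-\chi(k))(r_ke^{kz})=0. \label{3.4}
\end{equation}
Let $f$ be the common denominator of the $u_j$. If $p\nmid f$ is a prime and $v_p(r_k)<0$,
then by \eqref{2.1} the term $r_k^{(n)}$ in \eqref{3.4} has smaller valuation than all the
others, which is impossible. So $r_k\in\calE[1/f]$. This ring has countable dimension over
$\bbC$. Therefore some finite-dimensional subspace $V$ contains $r_k$ for infinitely many $k$.

On $V$, equation \eqref{3.4} is a finite homogeneous linear system whose coefficients are
polynomials in $k$. It has a nonzero solution for infinitely many $k$, and hence a nonzero
solution $\sum_{j=0}^gw_jk^{g-j}$, $w_j\in V$, $w_0\neq0$, which is polynomial in $k$. Put
$W=\sum_jw_j\partial^{g-j}$. Then $LW-WL_0$ annihilates $e^{kz}$ for all $k$, which proves
\eqref{3.3}. The coefficients of $\partial^{n+g-1}$ in \eqref{3.3} give $w_0'=0$, so we may take
$w_0=1$. Those of $\partial^{n+g-2}$ then give $u_2=c_2-nw_1'$.

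Let $\calK$ be the kernel of $W$ on a disk free of poles. By \eqref{3.3} it is
$L_0$-invariant. So it is annihilated by $h(L_0)$, where $h$ is the characteristic polynomial
of $L_0$ on $\calK$, and it consists of exponential polynomials. The formula for $u_2$ follows
from $w_1=-\tau'/\tau$. Finally, $W\partial h(L_0)$ annihilates $\calK$, so it equals $PW$ for a
monic operator $P$ of order $ng+1$. By \eqref{3.3}, $(PL-LP)W=0$, and hence $PL=LP$.
\end{proof}

For $n=2$ the assumption on the orders of the poles is superfluous.

\begin{lemma} \label{l3.3}
Let $q\in\calF$ and suppose that \eqref{3.1} has a meromorphic fundamental system for all $E$.
Then the numbers $s(\zeta)$ in \eqref{3.2} are bounded.
\end{lemma}

\begin{proof}
Let $p$ be a transcendental prime factor of the denominator of $q$. By \eqref{2.3} and
\eqref{3.2}, $q=g_1/(g_2p^2)$ with $p\nmid g_1g_2$. Let $Z$ be the set of zeros of $p$ at which
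$p'g_1g_2\neq0$. It contains all zeros of $p$ outside a thin set. Taylor expansion of $g_1$,
$g_2$, and $p$ shows that the coefficient of $(z-\zeta)^j$ in the Laurent series of $q$ at
$\zeta\in Z$ is $b_j(\zeta)$, where $b_j\in\calE[1/(p'g_2)]$ does not depend on $\zeta$. By
Lemma~\ref{l2.2}, an element of this ring which vanishes on a subset of $Z$ that is not thin
vanishes on all of $Z$.

Suppose that every level set of $s$ in $Z$ is thin. Then for each $j\geq1$ the set of
$\zeta\in Z$ with $s(\zeta)\geq j$ is not thin, and \eqref{3.2} implies $b_{2j-1}=0$ on $Z$. So
$q(2\zeta-z)=q(z)$ for all $\zeta\in Z$, and $2(\zeta-\zeta')$ is a period of $q$ whenever
$\zeta,\zeta'\in Z$. The periods of $q$ form a discrete group $\Omega$, and $s$ is constant on
its cosets. Since $\Omega$ has index at most four in $\frac12\Omega$, the function $s$ takes at
most four values on $Z$. Then $Z$ is thin, a contradiction.

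Hence some value $s_p$ is taken on a set which is not thin. Then $b_{-2}+s_p(s_p+1)$ vanishes on
$Z$, that is, $s=s_p$ on $Z$. Put $\tau_1=\prod_pp^{s_p(s_p+1)/2}$. The function
$q-2(\ln\tau_1)''$ is holomorphic at all zeros of each $p$ outside a thin set. By \eqref{2.3},
its denominator is a polynomial in $z$. Therefore $s(\zeta)(s(\zeta)+1)=2\ord_\zeta\tau_1$ for all
but finitely many poles $\zeta$ of $q$, and the right-hand side is bounded.
\end{proof}

\begin{theorem} \label{t3.4}
Let $q$ be a quotient of exponential polynomials. Then the following are equivalent.

{\rm(i)} $q$ is an algebro-geometric KdV potential.

{\rm(ii)} $q$ is bounded at infinity, and \eqref{3.1} has a meromorphic fundamental system for
every $E\in\bbC$.

{\rm(iii)} $q=q_\infty+2(\ln\tau)''$, where $q_\infty\in\bbC$ and $\tau\not\equiv0$ is an
exponential polynomial whose distinct zeros $\zeta_\ell$ have multiplicities
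$s_\ell(s_\ell+1)/2$, $s_\ell\in\bbN$, and satisfy \eqref{1.3}.

{\rm(iv)} $q=q_\infty+2(\ln\tau)''$, where $q_\infty\in\bbC$ and $\tau$ is the Wronskian of a basis
of a finite-dimensional space $\calK$ of exponential polynomials which is invariant under
$\partial^2$.

In this case $q$ satisfies a stationary KdV equation with spectral curve
\begin{equation}
y^2=(E-q_\infty)\prod_{j=1}^g(E-E_j)^2,\qquad g=\dim\calK, \label{3.5}
\end{equation}
for some $E_1,\dots,E_g\in\bbC$, not necessarily distinct.
\end{theorem}

\begin{proof}
Assume (i). By Theorem~\ref{t3.1}\,(i) only the boundedness needs proof. Suppose that
$q\notin\calO_\theta$ for a regular $\theta$. Then $q\to\infty$ on the ray, and $q^{(j)}=O(q)$ there
for all $j$, since $q'/q\in\calO_\theta$. By \eqref{A.2}, $f_{g+1}=d_{g+1}q^{g+1}(1+o(1))$ is not
constant, whatever the value of $g$. This contradiction proves (ii).

Assume (ii). By Lemma~\ref{l3.3} and Theorem~\ref{t3.1}\,(ii), Theorem~\ref{t3.2} applies to
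$L=\partial^2+q$. It gives (iv).

Assume (iv), and let $W=\partial^g+w_1\partial^{g-1}+\cdots$ have kernel $\calK$. Since
$W\partial^2$ annihilates $\calK$, it equals $\tilde LW$ for a monic operator $\tilde L$ of order two.
Comparing coefficients gives $\tilde L=\partial^2-2w_1'=\partial^2+q-q_\infty$. Hence
$\psi_\pm=We^{\pm kz}$ solve \eqref{3.1} with $E=q_\infty+k^2$. The function
$F=(-1)^g\psi_+\psi_-$ is an even monic polynomial in $k$ of degree $2g$, and so a monic polynomial in
$E$ of degree $g$. Being a product of two solutions, it satisfies \eqref{A.3}. This proves (i). The
right-hand side of \eqref{A.4} is one quarter of the square of the Wronskian of $\psi_+$ and $\psi_-$.
That Wronskian is an odd polynomial in $k$ with leading term $\pm2k^{2g+1}$, and \eqref{3.5} follows.

Thus (i), (ii), and (iv) are equivalent. To include (iii), let $q=q_\infty+2(\ln\tau)''$ for any
exponential polynomial $\tau\not\equiv0$, with distinct zeros $\zeta_\ell$ of multiplicities $m_\ell$.
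Then $q$ is bounded at infinity by \eqref{2.2}. Hadamard's factorization theorem gives
\[
q(z)=q_\infty-2\sum_\ell m_\ell(z-\zeta_\ell)^{-2}.
\]
So for $j\geq1$ the coefficient of $(z-\zeta_\ell)^{2j-1}$ in the Laurent series of $q$ at $\zeta_\ell$ is
\[
4j\sum_{\ell'\neq\ell}m_{\ell'}(\zeta_\ell-\zeta_{\ell'})^{-2j-1}.
\]
The series converges absolutely, since $\tau$ has $O(r)$ zeros. Consequently, \eqref{3.2} holds at every
pole if and only if $m_\ell=s_\ell(s_\ell+1)/2$ and \eqref{1.3} holds. By Theorem~\ref{t3.1}\,(ii), (iii)
implies (ii), while (ii) and (iv) together imply (iii).
\end{proof}

\begin{remark} \label{r3.5}
(i) The potentials in (iv) are the Darboux transforms of constants, that is, the multi-solitons with
complex parameters and all their confluent and rational degenerations. It is classical that they are
algebro-geometric and have meromorphic solutions. What is new is that either (ii) or (iii) forces $q$ to
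be one of them, with no assumption of rationality or periodicity.

(ii) Without collisions the result takes a simple form. An exponential polynomial with simple zeros is,
up to a factor $e^{\alpha z+\beta}$, a Wronskian as in (iv) if and only if
$\sum_{\zeta'\neq\zeta}(\zeta-\zeta')^{-3}=0$ at each of its zeros $\zeta$.

(iii) The Wronskian $\tau(z)=\sinh z\cos z-\cosh z\sin z$ of $\sinh z$ and $\sin z$ gives a potential which
is neither rational nor periodic. Its poles run to infinity along all four coordinate half-axes. Since
$\tau(z)=-\frac23z^3+\cdots$, there is a collision with $s=2$ at the origin.
\end{remark}

\appendix
\section{The stationary KdV equations}

We recall the standard formalism (see \cite{GH03} or the appendix of \cite{GUW00}). For meromorphic $q$
define $f_0=1$ and
\begin{equation}
f_{j+1}'=\tfrac14f_j'''+qf_j'+\tfrac12q'f_j,\qquad j\geq0, \label{A.1}
\end{equation}
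with an arbitrary constant of integration at each step. One calls $q$ an \emph{algebro-geometric KdV
potential} if $f_{g+1}'=0$ for some $g\geq0$ and some choice of the constants.

Each $f_j$ is a polynomial in $q,q',q'',\dots$. If $q^{(i)}$ is given the weight $i+2$, its monomials have
weight at most $2j$. The only such monomial of degree $j$ is $q^j$, and \eqref{A.1} determines its
coefficient:
\begin{equation}
f_j=d_jq^j+(\text{monomials of degree less than }j),\qquad
d_j=\prod_{i=1}^j\frac{2i-1}{2i}. \label{A.2}
\end{equation}
The recursion \eqref{A.1} for $0\leq j\leq g$, together with $f_{g+1}'=0$, is equivalent to the statement
that $F=\sum_{j=0}^gf_{g-j}E^j$ satisfies
\begin{equation}
F'''+4(q-E)F'+2q'F=0. \label{A.3}
\end{equation}
This is the equation for products of two solutions of \eqref{3.1}. The associated spectral curve is
\begin{equation}
y^2=-\tfrac12F''F+\tfrac14F'^2+(E-q)F^2, \label{A.4}
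\end{equation}
where the right-hand side does not depend on $z$.

\begin{thebibliography}{99}

\bibitem{AMM77} H.~Airault, H.~P.~McKean, and J.~Moser, \emph{Rational and elliptic solutions of the
Korteweg--de Vries equation and a related many-body problem}, Comm. Pure Appl. Math. \textbf{30} (1977),
95--148.

\bibitem{CFV99} O.~A.~Chalykh, M.~V.~Feigin, and A.~P.~Veselov, \emph{Multidimensional Baker--Akhiezer
functions and Huygens' principle}, Comm. Math. Phys. \textbf{206} (1999), 533--566.

\bibitem{CZ05} P.~Corvaja and U.~Zannier, \emph{A lower bound for the height of a rational function at
$S$-unit points}, Monatsh. Math. \textbf{144} (2005), 203--224.

\bibitem{DG86} J.~J.~Duistermaat and F.~A.~Gr\"unbaum, \emph{Differential equations in the spectral
parameter}, Comm. Math. Phys. \textbf{103} (1986), 177--240.

\bibitem{GH03} F.~Gesztesy and H.~Holden, \emph{Soliton Equations and Their Algebro-Geometric Solutions},
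Vol.~I, Cambridge University Press, 2003.

\bibitem{GUW00} F.~Gesztesy, K.~Unterkofler, and R.~Weikard, \emph{On a theorem of Halphen and its
application to integrable systems}, J. Math. Anal. Appl. \textbf{251} (2000), 504--526.

\bibitem{GUW06} F.~Gesztesy, K.~Unterkofler, and R.~Weikard, \emph{An explicit characterization of
Calogero--Moser systems}, Trans. Amer. Math. Soc. \textbf{358} (2006), 603--656.

\bibitem{Gu88} G.~G.~Gundersen, \emph{Estimates for the logarithmic derivative of a meromorphic function,
plus similar estimates}, J. London Math. Soc. (2) \textbf{37} (1988), 88--104.

\bibitem{Ha85} G.-H.~Halphen, \emph{Sur une nouvelle classe d'\'equations diff\'erentielles lin\'eaires
int\'egrables}, C. R. Acad. Sci. Paris \textbf{101} (1885), 1238--1240.

\bibitem{HITW23} J.~Heittokangas, K.~Ishizaki, K.~Tohge, and Z.-T.~Wen, \emph{Value distribution of
exponential polynomials and their role in the theories of complex differential equations and oscillation
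theory}, Bull. Lond. Math. Soc. \textbf{55} (2023), 1--77.

\bibitem{In56} E.~L.~Ince, \emph{Ordinary Differential Equations}, Dover, New York, 1956.

\bibitem{La93} I.~Laine, \emph{Nevanlinna Theory and Complex Differential Equations}, de Gruyter, Berlin,
1993.

\bibitem{LW20} A.~Levin and J.~T.-Y.~Wang, \emph{Greatest common divisors of analytic functions and
Nevanlinna theory on algebraic tori}, J. Reine Angew. Math. \textbf{767} (2020), 77--107.

\bibitem{Li26} X.-Y.~Li, \emph{Torus actions and duality for exponential polynomial solutions of linear
differential equations}, arXiv:2611.38319.

\bibitem{LWW24} X.-Y.~Li, J.~Wang, and Z.-T.~Wen, \emph{Representation of finite order solutions to linear
differential equations with exponential sum coefficients}, arXiv:2412.15613.

\bibitem{PS03} M.~van der Put and M.~F.~Singer, \emph{Galois Theory of Linear Differential Equations},
Springer, Berlin, 2003.

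\bibitem{SW85} G.~Segal and G.~Wilson, \emph{Loop groups and equations of KdV type}, Publ. Math. IH\'ES
\textbf{61} (1985), 5--65.

\bibitem{We99} R.~Weikard, \emph{On rational and periodic solutions of stationary KdV equations}, Doc.
Math. \textbf{4} (1999), 109--126.

\bibitem{We00a} R.~Weikard, \emph{Floquet theory for linear differential equations with meromorphic
solutions}, Electron. J. Qual. Theory Differ. Equ. \textbf{2000}, No.~8, 1--6.

\bibitem{We00b} R.~Weikard, \emph{On commuting differential operators}, Electron. J. Differential Equations
\textbf{2000}, No.~19, 1--11.

\bibitem{Wi67} H.~Wittich, \emph{Subnormale L\"osungen der Differentialgleichung
$w''+p(e^z)w'+q(e^z)w=0$}, Nagoya Math. J. \textbf{30} (1967), 29--37.

\bibitem{Ya26} Q.-Y.~Yao, \emph{Structure of common zeros of exponential polynomials}, arXiv:2612.14963.

\end{thebibliography}

\end{document}
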